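# Sharp well-posedness of the Camassa–Holm equation without decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares, Ponce and Sideris proved local well-posedness of the Camassa–Holm equation in $H^1\cap W^{1,\infty}(\mathbb R)$. We treat every datum in the uniformly local space $H^1_{\rm ul}(\mathbb R)$. Each has a global conservative solution that is bounded uniformly in time. This solution is unique and stable among weak solutions satisfying an energy inequality up to a time $T^*$, and uniqueness fails on every longer interval. We prove that $T^*>0$ exactly when the initial slope is bounded below, and that $T^*=\infty$ exactly when McKean's sign condition holds in the sense of distributions.

## 1. Introduction

Let $G=\frac12e^{-|x|}$. The Camassa–Holm equation [CH] is
$$u_t+uu_x+\partial_xG*\left(\kappa u+u^2+\tfrac12u_x^2\right)=0 .$$
Replacing $u$ by $u(t,x-ct)+c$, with $c=\kappa/2$, turns it into
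$$u_t+uu_x+P_x=0,\qquad P=G*\left(u^2+\tfrac12u_x^2\right).\tag{1}$$
We impose no decay, so (1) covers every $\kappa$. Finite-energy data become data in $c+H^1$.

### Previous results

*Local theory.* The main theorem of [LPS] gives, for $u_0\in H^1\cap W^{1,\infty}$, a local solution that is unique among Lipschitz solutions. It depends continuously, in $C_tH^1$, on the datum in $H^1\cap W^{1,\infty}$. The periodic version is in [DKT]. The later theory in $B^{1+1/p}_{p,1}$, $p<\infty$ [YYG], also concerns decaying Lipschitz data.

*Global weak solutions.* These are known for $H^1$ data [XZ1, BC, HR], for periodic data, and for data with limits at $\pm\infty$ [GHR]. Eckhardt and Kostenko [EK] need only a boundedness condition at one end, but require strong decay at the other.

*Uniqueness.* This is known for nonnegative momentum [CM], among conservative solutions [BCZ], and among dissipative solutions [Ja, Gr]. The weak–strong uniqueness theorem of [XZ2] assumes additional control of the slope.

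*Wave breaking.* McKean [Mc] characterized breaking by the sign pattern of $u_0-u_0''$; see also [Co]. The strongest versions I know are those of Luo, Ye and Yin [LYY] for $\kappa=0$, and of Liu, Luo and Yin [LLY] for $\kappa\ne0$ or periodic data. Both require $u_0\in H^s$ with $s>5/2$, which excludes peakons.

### The result

Put $\|f\|_{L^p_{\rm ul}}=\sup_a\|f\|_{L^p(a,a+1)}$ and $f^-=\max(-f,0)$. Let $\mathcal H=H^1_{\rm ul}$, with norm $\|f\|_{\mathcal H}=\|f\|_\infty+\|f'\|_{L^2_{\rm ul}}$.

A *weak solution* on $[0,T]$ is a function $v\in C([0,T]\times\mathbb R)$ with $\sup_t\|v(t)\|_{\mathcal H}<\infty$ that satisfies (1) in distributions. Write $v_0=v(0)$ and $F=v^2-P$. For $\varphi\in C^1_c([0,T)\times\mathbb R)$ define
$$\mathcal E_v[\varphi]=\iint\big(v_x^2(\varphi_t+v\varphi_x)+2Fv_x\varphi\big)\,dx\,dt+\int (v_0')^2\varphi(0,x)\,dx .$$
Call $v$ *admissible* if it satisfies at least one of the following energy inequalities.

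- **(LE)** $\mathcal E_v[\varphi]\ge0$ for all $\varphi\geq0$.
- **(GE)** For some constant $c$ and all $t$, $\|v(t)-c\|_{H^1}\le\|v_0-c\|_{H^1}<\infty$.

Some such condition is needed, because a peakon–antipeakon pair can emerge from $v_0=0$.

**Theorem.** *There is an absolute constant $C_0$ with the following property. Let $u_0\in\mathcal H$ and $M=C_0\|u_0\|_{\mathcal H}$. There are a weak solution $u$ on $[0,\infty)$ with datum $u_0$ and a time $T^*\in[0,\infty]$ such that (a)–(e) hold.*

**(a) Global bound.** *We have $\mathcal E_u=0$ and $\sup_{t\ge0}\|u(t)\|_{\mathcal H}\le M$.*

**(b) Lifespan and regularity.** *For $t=0$ and for $0<t<T^*$,*
$$\frac2{T^*-t}-M\le\|u_x(t)^-\|_\infty\le\frac2{T^*-t}+M,\tag{2}$$
*where $2/0=\infty$ and $2/\infty=0$. In particular, $T^*>0$ if and only if $u_0'$ is bounded below. For $0<t<T^*$,*
$$u_x\le M+2/t,\qquad u_x\le\max(M,\operatorname{ess\,sup}u_0').\tag{3}$$
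*Moreover $u\in C([0,T^*);H^1_{\rm loc})$. If $u_0\in c+H^1$, then $u-c\in C([0,T^*);H^1)\cap C^1([0,T^*);L^2)$, with constant $H^1$ norm.*

**(c) Exact interval of uniqueness.** *If $0<T\le T^*$, then $u$ is the only admissible solution on $[0,T]$ with datum $u_0$. If $T>T^*$, there are infinitely many.*

**(d) Stability.** *Let $0<T<T^*$, and let $v^k$ be weak solutions on $[0,T]$.*

1. *Suppose the $v^k$ satisfy (LE), are bounded in $L^\infty_t\mathcal H$, and $v^k_0\to u_0$ in $H^1_{\rm loc}$. Then $v^k(t)\to u(t)$ in $H^1_{\rm loc}$, uniformly in $t$.*
2. *Suppose $u_0\in c+H^1$, the $v^k$ are admissible, and $\|v_0^k-u_0\|_{H^1}\to0$. Then $\sup_t\|v^k(t)-u(t)\|_{H^1}\to0$.*

**(e) Global well-posedness.** *$T^*=\infty$ if and only if there is $x_0\in[-\infty,\infty]$ such that the distribution $m_0=u_0-u_0''$ satisfies*
$$m_0\le0\ \text{ on }(-\infty,x_0),\qquad m_0\ge0\ \text{ on }(x_0,\infty).\tag{4}$$

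### What is new

Parts (b)–(d), with the time reversal $u\mapsto-u(-t,x)$, contain the existence, uniqueness and continuous dependence of [LPS]; see the remark in Section 5. They remove both the decay assumption and the upper bound on $u_0'$. Competing solutions and perturbed data need no slope bound at all. By (c), neither the remaining slope hypothesis nor the time interval can be improved.

To my knowledge, (a) is the first global existence theorem for (1) with no structure imposed at either infinity. It covers, for example, all smooth quasi-periodic data. Part (e) extends the criteria of [Mc, LYY, LLY] to the energy regularity and to non-decaying data.

### Sources of ideas

System (5) below is a form of the Lagrangian systems of [BC, HR]; it appears for smooth solutions in [LYY]. The idea that a spectral gap of the Lax operator controls a uniformly local norm comes from [EK]. We implement it through a Riccati equation, without inverse spectral theory. The use of non-unique characteristics follows [Da, Ja]. Section 7 uses differential inequalities from [Mc, Br] and extends to rough data an identity and a decay estimate found in [LLY]. All of these ingredients are proved below.

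## 2. The Lagrangian system

Let $\mathcal W=\{f\in L^\infty:f'\in L^1_{\rm ul}\}$, a Banach algebra. The unknown is
$$X=(y-\xi,U,r,p)\in\mathcal X=\mathcal W\times\mathcal W\times L^2_{\rm ul}\times L^2_{\rm ul}.$$
For use in Section 6 we include a weight $\omega(t,\xi)=\mathbf 1_{t<\sigma(\xi)}$. Here $\sigma:\mathbb R\to(0,\infty]$ is measurable and is finite only on a bounded set. In Sections 3, 4, 5 and 7, $\omega\equiv1$. Set
$$h=\omega(U^2r^2+2p^2),\qquad \mathcal P_\pm(\xi)=\frac12\int_{\pm(\xi'-\xi)>0}e^{\pm(y(\xi)-y(\xi'))}h(\xi')\,d\xi',$$
$$\mathcal P=\mathcal P_++\mathcal P_-,\qquad\mathcal Q=\mathcal P_+-\mathcal P_-,\qquad V=\tfrac12(U^2-\mathcal P).$$
Then $\mathcal P_\xi=y_\xi\mathcal Q$ and $\mathcal Q_\xi=y_\xi\mathcal P-h$. The system is
$$\dot y=U,\quad\dot U=-\mathcal Q,\quad\dot r=p,\quad\dot p=Vr,\qquad (y,U,r,p)|_{t=0}=(\xi,u_0,1,\tfrac12u_0').\tag{5}$$

With $\zeta=y-\xi$, the function $2e^{\mp\zeta}\mathcal P_\pm$ is the convolution of $e^{\mp\zeta}h$ with a one-sided exponential. Such a convolution maps $L^1_{\rm ul}$ boundedly into $\mathcal W$. The vector field is therefore bounded and Lipschitz on bounded subsets of $\mathcal X$, uniformly in $\omega$. It is also right-continuous in $t$. So (5) has a unique solution, which continues as long as it stays bounded.

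Let $\phi,\psi$ be the $\mathcal W$-valued solutions of $\ddot f=Vf$ with initial data $(1,0)$ and $(0,1)$. Fix a finite Borel representative of $u_0'$. Then
$$r=\phi+\tfrac12u_0'\psi,\qquad |r|+|p|\le C(1+|u_0'|)\quad\text{on }[0,T],\tag{6}$$
where $C$ depends only on $T$ and $\sup|V|$. For each $\xi$, the zeros of $r(\cdot,\xi)$ are simple.

**Lemma 1.** *Let $X$ solve (5) on $[0,T]$. Suppose $r(\sigma(\xi),\xi)=0$ whenever $\sigma(\xi)\le T$. Then*
$$y_\xi=\omega r^2,\qquad U_\xi=2\omega rp.\tag{7}$$
*The formula $u(t,y(t,\xi))=U(t,\xi)$ defines a weak solution with datum $u_0$, and*
$$\mathcal E_u[\varphi]=\int_{\{\sigma<T\}}4p(\sigma,\xi)^2\,\varphi(\sigma,y(\sigma,\xi))\,d\xi.\tag{8}$$

*Proof.* The functions $a=y_\xi-\omega r^2$ and $b=U_\xi-2\omega rp$ are absolutely continuous in $t$, because $r$ vanishes when $\omega$ jumps. They vanish initially and satisfy $\dot a=b$, $\dot b=-\mathcal Pa$. This proves (7).

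Thus $y(t,\cdot)$ is nondecreasing and onto, and $U$ is constant on its level sets. The map $(t,\xi)\mapsto(t,y)$ is proper, so $u$ is well defined and continuous. For a test function $f$,
$$\int uf'\,dx=-\int2\omega rp\,f(y)\,d\xi,\qquad\int\omega r^2f(y)^2\,d\xi=\|f\|_2^2 .$$
Hence $u(t)$ is bounded in $\mathcal H$. Changing variables gives $u_x(t,y)\,y_\xi=U_\xi$ and
$$\int fu_x^2\,dx=\int_{\{r\ne0\}}4\omega p^2f(y)\,d\xi.\tag{9}$$

By Fubini's theorem, $\{r(t,\cdot)=0\}$ is null for almost every $t$. At such times $\mathcal P=P\circ y$ and $\mathcal Q=P_x\circ y$. Differentiating $\int fu\,dx=\int f(y)Uy_\xi\,d\xi$ in time now gives (1).

Finally, $\partial_t(4p^2)=2(U^2-\mathcal P)U_\xi$ for $t<\sigma$. Multiply by $\varphi(t,y)$ and integrate over $\{t<\sigma\}$ to obtain (8). ∎

When $\omega\equiv1$, (7) also gives
$$2V_\xi=4Urp-\mathcal Qr^2,\qquad 2r^2V_\xi=\partial_t(Ur^4).\tag{10}$$

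## 3. The global bound: proof of (a)

If $u_0=0$, then $u=0$ and $r=1$, and (a) and (b) hold with $T^*=\infty$. Otherwise let $\lambda$ be either of the two numbers with $|\lambda|\|u_0\|_{\mathcal H}=\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant. The map
$$\theta\mapsto-\lambda u_0-\int_{-\infty}^\xi e^{\xi'-\xi}(\lambda u_0'+\theta)^2\,d\xi'$$
is then a contraction of the ball $\|\theta\|_\infty\le2\varepsilon_0$. If $\theta$ is its fixed point, then $\eta_0=\frac12+\theta$ belongs to $\mathcal W$ and satisfies
$$\eta_0'+(\lambda u_0'+\eta_0)^2=\tfrac14-\lambda u_0.\tag{11}$$
This is the Riccati form of the spectral problem $f''=(\frac14-\lambda m_0)f$.

For each of the two values of $\lambda$, adjoin to (5) an unknown $\eta\in\mathcal W$ with
$$\dot\eta=\frac1{2\lambda}\Big(\eta^2-\frac14\Big)+\frac U2-2\lambda V,\qquad\eta(0)=\eta_0 .$$
We work on the maximal interval of the enlarged system. Put $g=2\lambda p+\eta r$ and $k=\frac14-\lambda U$. Then $\dot g=(\eta g-kr)/(2\lambda)$. Using (7) and (10), we find
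$$\begin{aligned}
\partial_t\eta_\xi&=\tfrac\eta\lambda\,\eta_\xi+4krp+\lambda\mathcal Qr^2,\\
\partial_t(g^2)&=\tfrac\eta\lambda\,(g^2-kr^2)-2krp,\\
\partial_t(kr^2)&=2krp+\lambda\mathcal Qr^2 .
\end{aligned}$$
So $\Delta=\eta_\xi+g^2-kr^2$ satisfies $\dot\Delta=(\eta/\lambda)\Delta$. It vanishes initially by (11). Therefore
$$\eta_\xi=kr^2-g^2\quad\text{at all times}.\tag{12}$$

Let $Z_\pm=\frac12-\lambda U\pm\eta$. Since $\lambda U_\xi=gr-\eta r^2$, equation (12) gives
$$\pm\partial_\xi Z_\pm=y_\xi Z_\pm-(g\pm r/2)^2 .$$
At each time $Z_\pm$ and $y-\xi$ are bounded in $\xi$. Integrating from $\pm\infty$ yields
$$Z_\pm(\xi)=\int_{\pm(\xi'-\xi)>0}e^{-|y(\xi)-y(\xi')|}(g\pm r/2)^2\,d\xi'\ge0.\tag{13}$$
Thus $|\eta|\le\frac12-\lambda U$. This holds for both signs of $\lambda$, so
$$|\lambda U|\le\tfrac12,\qquad|\eta|\le1,\qquad Z_++Z_-\le2 .$$
It follows that $4\lambda^2p^2\le2(g\pm r/2)^2+\frac92r^2$. Also $\int e^{-|y(\xi)-y(\xi')|}r^2\,d\xi'=2$. Hence (13) gives
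$$\lambda^2\int e^{-|y(\xi)-y(\xi')|}\,4p^2\,d\xi'\le13,\qquad 0\le\lambda^2\mathcal P\le\tfrac72.\tag{14}$$

So $U$, $V$ and $\eta$ are bounded independently of time. By (6), (7) and (12), the enlarged solution is bounded in its Banach space on bounded time intervals. It is therefore global.

Set $M=7/|\lambda|$, so that $C_0=7/\varepsilon_0$. Lemma 1, (9) and (14) give (a). They also give $|2V|\le M^2/2$. ∎

## 4. Lifespan and regularity: proof of (b)

Let $\tau(\xi)\in(0,\infty]$ be the first zero of $r(\cdot,\xi)$, and define
$$T^*=\operatorname*{ess\,inf}_\xi\tau(\xi).$$
For $t<\tau$, the function $w=2p/r$ satisfies $\dot w=2V-\frac12w^2$. If $\tau<\infty$, then $w\to-\infty$ as $t\uparrow\tau$. Since $|2V|\le M^2/2$, we have three comparisons.

- The function $z=w^-+M$ satisfies $\dot z\le z^2/2$. Hence $z\ge2/(\tau-t)$.
- Where $z=w^--M$ is positive, $\dot z\ge z^2/2$. Hence $z\le2/(\tau-t)$.
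- Where $z=w-M$ is positive, $\dot z\le-z^2/2$. Hence $z\le2/t$ and $z\le\max(z(0),0)$.

For $t=0$ or $t<T^*$ we have $y_\xi>0$ almost everywhere. So $y(t,\cdot)$ is a homeomorphism that preserves null sets in both directions, and $w=u_x\circ y$. Taking essential suprema proves (2) and (3).

The solution is weakly continuous in $H^1_{\rm loc}$. By (9), $\int fu_x^2\,dx$ is continuous on $[0,T^*)$ for $f\in C_c$. So $u\in C([0,T^*);H^1_{\rm loc})$.

For any weak solution, (LE) implies
$$\int\varphi v_x^2\,dx\Big|_0^t\le\int_0^t\!\!\int\big(v_x^2(\varphi_t+v\varphi_x)+2Fv_x\varphi\big),\qquad0\le\varphi\in C^1_c([0,T]\times\mathbb R).\tag{15}$$
This holds first for almost every $t$, and then for every $t$ by weak lower semicontinuity. It is an equality if $\mathcal E_v=0$ and $v\in C_tH^1_{\rm loc}$.

**Lemma 2.** *If $v$ satisfies (LE) and $v_0\in c+H^1$, then $v$ satisfies (GE). If also $\mathcal E_v=0$ and $v\in C_tH^1_{\rm loc}$, then (GE) is an equality.*

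*Proof.* Put $\tilde v=v-c$, $\varrho=\tilde v^2+v_x^2$ and
$$\tilde P=P-c^2=G*(2c\tilde v+\tilde v^2+\tfrac12v_x^2).$$
Equation (1) and (LE) give
$$\varrho_t+\Phi_x\le0,\qquad\Phi=v\varrho-\tilde v^3-2c\tilde v^2+2\tilde P\tilde v .$$
Let $\chi=e^{-|x|/R}$ with $R\ge2$. Since $G*\chi\le2\chi$ and $v$ is bounded, $\int\chi|\Phi|\le C\int\chi\varrho$ with $C$ independent of $R$. By (15) and Gronwall's inequality,
$$\int\chi\varrho(t)\le e^{Ct/R}\int\chi\varrho(0).$$
In the equality case the reverse bound holds with $e^{-Ct/R}$. Let $R\to\infty$. ∎

If $u_0\in c+H^1$, then $u-c$ is therefore weakly continuous in $H^1$ with constant norm on $[0,T^*)$. It is thus strongly continuous, and (1) gives $u_t\in C_tL^2$. This proves (b). ∎

## 5. Uniqueness and stability

To obtain stability by compactness, we prove uniqueness in a larger class. A *relaxed solution* is a pair $(v,\nu)$ with these properties:

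- $v$ is continuous and bounded in $\mathcal H$;
- $(\nu_t)$ is a weakly measurable family of measures with $\nu_t\ge v_x^2\,dx$ and $\sup_{t,a}\nu_t([a,a+1])<\infty$;
- (1) holds with $P=G*(v^2+\frac12\nu_t)$.

It is *admissible* if (LE) holds, or (GE) holds for almost every $t$, with $v_x^2\,dx$ replaced by $\nu_t$ for $t>0$. The initial term $(v_0')^2$ is unchanged.

**Proposition 3.** *Let $0<T\le T^*$. If $(v,\nu)$ is an admissible relaxed solution on $[0,T]$ with $v_0=u_0$, then $v=u$, and $\nu_t=u_x^2\,dx$ for almost every $t$.*

*Proof.* A *characteristic* is a $C^1$ solution of $\dot x=v(t,x)$ on $[0,T]$. By Peano's theorem one passes through every point. The maximum and minimum of two characteristics are characteristics, so ordered points lie on ordered characteristics.

A *strip* is a family $S(t)=[x_1(t),x_2(t)]$, where $x_1\le x_2$ are characteristics. For a strip, put
$$\ell=x_2-x_1,\qquad n=\nu_t(S(t)),\qquad d_S=n-\int_Sv_x^2\ge0,$$
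$$N(t)=\int_{S(0)}(v_0')^2+2\int_0^t\!\!\int_SFv_x .$$
Steps 1–3 do not use admissibility.

**Step 1: the equation along characteristics.** By (1), $v$ is locally $H^1$ in $(t,x)$. Along a characteristic,
$$\frac d{dt}\int_{x(t)}^{x(t)+\varepsilon}v=-\frac12\big(v(t,x(t)+\varepsilon)-v(t,x(t))\big)^2-\int_{x(t)}^{x(t)+\varepsilon}P_x .$$
Divide by $\varepsilon$ and let $\varepsilon\to0^\pm$. By Cauchy–Schwarz, the first term on the right tends to zero boundedly. So
$$\frac d{dt}v(t,x(t))=-P_x(t,x(t)\pm)\quad\text{for almost every }t.$$
The two one-sided limits must agree, so $\nu_t(\{x(t)\})=0$ for almost every $t$. Since $-P_{xx}=F+\frac12\nu_t$, every strip satisfies
$$\dot\ell=\int_Sv_x,\qquad\ddot\ell=\frac n2+\int_SF,\qquad\dot\ell^2\le\ell n.\tag{16}$$

**Step 2: a lower slope bound persists for a short time.** Suppose $v_x(t_0)\ge-\Lambda_0$, with $\Lambda_0\geq0$. Where $\ell>0$, (16) shows that the mean slope $s=\dot\ell/\ell$ satisfies
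$$\dot s\ge-\tfrac12s^2-\|F\|_\infty .$$
Suppose some strip has $\ell(t)>0$ and $s(t)<-\Lambda_0-1$ at a time $t>t_0$. Follow it backward. While $s<0$, its width increases in that direction and so stays positive. Hence $s=-\Lambda_0$ at some time in $[t_0,t)$, with $\ell>0$ from then until $t$. The differential inequality forces
$$t-t_0>\big(\tfrac12(\Lambda_0+1)^2+\|F\|_\infty\big)^{-1}.$$
Thus $v_x\ge-\Lambda_0-1$ for a positive time after $t_0$.

It now suffices to prove the following claim.

> If $v_x\ge-\Lambda$ on $[0,T_1]$ for some $\Lambda\ge0$, then the conclusion of the proposition holds on $[0,T_1]$.

Indeed, let $[0,t_0]$ be the maximal interval on which $v=u$. If $t_0<T$, then (2) and Step 2 bound $v_x$ below on a longer interval, and the claim contradicts maximality. So $v=u$. Applying the claim for each $T_1<T$ then identifies $\nu$.

From now on we work on $[0,T_1]$ and assume $v_x\geq-\Lambda$.

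**Step 3: a lower bound for the energy.** We show that, for every strip and every $t$,
$$\int_{S(t)}v_x^2\ge N(t)-\Lambda\int_0^td_S.\tag{17}$$
Divide $S$ by ordered characteristics into finitely many strips $S_j$ with $\ell_j(t)\le\varepsilon$. Since $\dot\ell_j\ge-\Lambda\ell_j$, we have $\ell_j\le e^{\Lambda t}\varepsilon$ on $[0,t]$. Also, once $\ell_j$ is positive it stays positive.

Where $\ell_j>0$, put $s_j=\dot\ell_j/\ell_j$ and $e_j=\dot\ell_j^2/\ell_j\le n_j$. By (16),
$$\dot e_j=s_j(n_j-e_j)+2s_j\int_{S_j}F\ \ge\ -\Lambda(n_j-e_j)+2s_j\int_{S_j}F .$$
Put $s_j=e_j=0$ where $\ell_j=0$. The last expression is bounded and $e_j\ge0$. So the integrated inequality holds on all of $[0,t]$, even if $S_j$ opens from a point.

Let $w_\varepsilon$ equal $s_j$ on $S_j$. Summing over $j$, and using $\sum n_j=n$ almost everywhere, gives
$$\int_Sw_\varepsilon^2\,\Big|_0^t\ge-\Lambda\int_0^t\Big(n-\int_Sw_\varepsilon^2\Big)+2\int_0^t\!\!\int_SFw_\varepsilon .$$
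At each time in $[0,t]$, the function $w_\varepsilon$ averages $v_x$ over a partition whose mesh tends to zero. So $w_\varepsilon\to v_x$ in $L^2(S)$, and dominated convergence gives (17).

**Step 4: admissibility forces equality.** We first show that every strip satisfies
$$n\le N\quad\text{for almost every }t.\tag{18}$$

Assume (LE). Let $\beta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. In the relaxed form of (15), valid for almost every $t$, take
$$\varphi=\beta\Big(\frac{x-x_2(t)}\varepsilon\Big)\,\beta\Big(\frac{x_1(t)-x}\varepsilon\Big).$$
The bound $v_x\ge-\Lambda$ gives
$$\varphi_t+v\varphi_x\le\Lambda\|\beta'\|_\infty\mathbf 1_{0<\operatorname{dist}(x,S(t))<\varepsilon}.$$
The integral of the right side against $\nu_t\,dt$ tends to zero with $\varepsilon$. This proves (18).

Assume instead (GE). In the notation of Lemma 2, the functions $\tilde v$, $v_x$, $\tilde P$, $P_x$ and $F$ lie in $L^\infty_tL^2_x$. Equation (1) gives $\frac d{dt}\int\tilde v^2=-2\int Fv_x$. So (GE) is precisely (18) for $S=\mathbb R$.

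By exhaustion, (17) holds for $S=\mathbb R$ and for half-lines bounded by a characteristic. Combining (17) and (18) on $\mathbb R$ gives $d_{\mathbb R}(t)\le\Lambda\int_0^td_{\mathbb R}$, so $d_{\mathbb R}=0$. Now take (18) on $\mathbb R$ and subtract (17) for the two half-lines complementary to a given strip. This gives (18) for that strip.

In both cases, (17) and (18) yield $d_S(t)\le\Lambda\int_0^td_S$. Therefore
$$n=\int_Sv_x^2=N\quad\text{for almost every }t.\tag{19}$$
In particular $\nu_t=v_x^2\,dx$ for almost every $t$.

**Step 5: identification.** By (19), $|\dot\ell|+|\dot N|\le C\int_S|v_x|\le C(\ell+N)$. Gronwall's inequality gives
$$\ell+|\dot\ell|+N\le C\int_{S(0)}\big(1+(u_0')^2\big).$$
So exactly one characteristic $z(t,\xi)$ starts at each $\xi$. Moreover $\ell$, $\dot\ell$ and $N$, as additive functions of the interval $S(0)$, have densities $q=z_\xi$, $b=(v\circ z)_\xi$ and $H$. These are bounded by $C(1+(u_0')^2)$.

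Put $f=F(t,z)$. After a change of variables, (16), (19) and the definition of $N$ become the following linear system in $L^1_{\rm loc}$:
$$\dot q=b,\qquad\dot b=\tfrac12H+fq,\qquad\dot H=2fb,\qquad(q,b,H)|_{t=0}=(1,u_0',(u_0')^2).$$
Let $\tilde r$ solve $\ddot{\tilde r}=\frac12f\tilde r$ with data $(1,\frac12u_0')$, and let $\tilde p=\dot{\tilde r}$. Then $(\tilde r^2,2\tilde r\tilde p,4\tilde p^2)$ solves the same linear problem, so it equals $(q,b,H)$.

Applying (19) to strips with rational initial endpoints gives $v_x(t,z)^2q=H$ almost everywhere. Thus, for almost every $t$, the functions $P\circ z$ and $P_x\circ z$ are the expressions $\mathcal P$ and $\mathcal Q$ formed from
$$\tilde X=(z-\xi,\ v\circ z,\ \tilde r,\ \tilde p).$$
The curve $\tilde X$ is Lipschitz in $\mathcal X$, and by Step 1 it solves (5). Hence $\tilde X=X$ and $v=u$. ∎

This proves the first assertion of (c).

**Remark.** Every weak solution with $v-c\in L^\infty_tH^1$ and $v_x$ bounded above satisfies (GE). To see this, apply (17), with $S=\mathbb R$ and $d_S=0$, to the reversed solution $-v(t-\cdot,x)$. In particular, all solutions in the uniqueness class of [LPS] are admissible.

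**Proof of (d).** In case 2, Lemma 2 shows that every $v^k$ satisfies (GE). So in both cases $v^k$ is bounded in $L^\infty_t\mathcal H$, and $v^k_t$ is bounded in $L^\infty_tL^2_{\rm ul}$. Any subsequence has a further subsequence along which

- $v^k\to v$ locally uniformly;
- $(v_x^k)^2\,dx\,dt\rightharpoonup\nu_t\,dt$ as measures;
- $P^k\rightharpoonup P$ and $P^k_x\rightharpoonup P_x$ weak-$*$ in $L^\infty$, where $P=G*(v^2+\frac12\nu_t)$.

Writing $P^kv^k_x=(P^kv^k)_x-P^k_xv^k$ shows that $F^kv_x^k\rightharpoonup Fv_x$. Hence $(v,\nu)$ is an admissible relaxed solution. By Proposition 3, $v=u$ and $\nu_t=u_x^2\,dx$.

Let $t_k\to t$. Then $v^k(t_k)\rightharpoonup u(t)$ in $H^1_{\rm loc}$. In case 1, pass to the limit in (15), which is an equality for $u$. This gives
$$\limsup_k\int\varphi\, v_x^k(t_k)^2\le\int\varphi\, u_x(t)^2,\qquad 0\le\varphi\in C_c^1(\mathbb R).$$
In case 2, (GE) and (b) give $\limsup_k\|v^k(t_k)-c\|_{H^1}\le\|u(t)-c\|_{H^1}$.

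In each case the convergence is therefore strong in the stated topology. Since $u$ is continuous in that topology, the convergence is uniform in time. ∎

## 6. Non-uniqueness after $T^*$

Let $T>T^*$. We construct solutions that discard the energy of a small set of particles at the moment they break.

The set $\{\tau<T\}$ has positive measure, and $p(\tau(\xi),\xi)<0$ on it. By a countable decomposition, there are times $0<t_0<t_1<T$, a number $\delta>0$ and a bounded set $K_0$ of positive measure on which
$$|u_0'|\le1/\delta,\qquad r(t_0)\ge2\delta,\qquad r(t_1)\le-2\delta,\qquad p\le-2\delta\ \text{ on }[t_0,t_1].$$
Take $K\subset K_0$ of small positive measure. Let $\Sigma$ be the complete metric space of measurable maps $\sigma:K\to[t_0,t_1]$, with the supremum distance. Extend each $\sigma$ by $\infty$ off $K$, and let $X^\sigma$ be the corresponding solution of (5). As before, $X$ is the solution with $\omega\equiv1$.

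On bounded subsets of $\mathcal X$, replacing $\omega$ by $\omega'$ changes the vector field, and also $V$, by at most
$$C\int_K|\omega-\omega'|\,(r^2+p^2)\,d\xi .$$
Along bounded solutions, $r$ and $p$ are bounded on $K_0$ by (6). Moreover,
$$\int_0^T\!\!\int_K|\omega-1|\le T|K|,\qquad\int_0^T\!\!\int_K|\omega-\omega'|\le|K|\,\|\sigma-\sigma'\|_\infty .$$
For small $|K|$, Gronwall's inequality therefore shows that $X^\sigma$ exists on $[0,T]$ and stays within $C|K|$ of $X$. It also gives
$$\int_0^T\|V^\sigma-V\|_\infty\,dt\le C|K|,\qquad\int_0^T\|V^\sigma-V^{\sigma'}\|_\infty\,dt\le C|K|\,\|\sigma-\sigma'\|_\infty,$$
with $C$ independent of $K$. Since $\ddot r=Vr$, the same bounds hold for the corresponding differences of $(r,p)$, uniformly on $[0,T]\times K$.

Thus, for small $|K|$ and $\xi\in K$, we have $p^\sigma\le-\delta$ on $[t_0,t_1]$, and $r^\sigma(\cdot,\xi)$ has exactly one zero $(\Theta\sigma)(\xi)$ there. This defines a map $\Theta:\Sigma\to\Sigma$ with
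$$\|\Theta\sigma-\Theta\sigma'\|_\infty\le C\delta^{-1}|K|\,\|\sigma-\sigma'\|_\infty .$$
For small $|K|$ it has a fixed point.

By Lemma 1, the fixed point gives a weak solution with datum $u_0$ that satisfies (LE). By (8), its defect $\mathcal E$ is a positive measure whose mass lies between $4\delta^2|K|$ and $C|K|$. Letting $|K|\to0$ produces infinitely many distinct solutions. If $u_0\in c+H^1$, they also satisfy (GE), by Lemma 2. This completes the proof of (c). ∎

## 7. The sign condition: proof of (e)

### Sufficiency

Assume (4). On $(x_0,\infty)$, the function $e^{-x}(u_0+u_0')$ has derivative $-e^{-x}m_0\le0$ and is integrable at $+\infty$. It is therefore nonnegative. Similarly, $e^x(u_0-u_0')\le0$ on $(-\infty,x_0)$. So (4) implies
$$u_0'\ge-|u_0|.\tag{20}$$
In particular $T^*>0$.

We show that (4) persists for $t<T^*$. On each of the two open half-lines, $m_0$ is a Radon measure, so $u_0'\in BV_{\rm loc}$ there. By (6), $r$ is a $C^2$ function of $t$ with values in $BV_{\rm loc}$. By (2), it has a positive lower bound on compact subintervals of $[0,T^*)$.

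Let $D$ be the measure derivative in $\xi$, and let the subscripts $\pm$ denote one-sided limits. The quotient rule gives
$$Dw=\frac\mu{r_-r_+},\qquad\mu=2(r_-Dp-p_-Dr).$$
Since $V$ is locally absolutely continuous in $\xi$, (10) gives $\dot\mu=2r^2V_\xi\,d\xi=\partial_t(Ur^4)\,d\xi$. Initially $\mu=u_0\,d\xi-m_0$. Hence $\mu=Ur^4\,d\xi-m_0$, that is,
$$Ur^2\,d\xi-Dw=\frac{m_0}{r_-r_+}.$$
The left side is the pullback of the measure $u-u_{xx}$ under the homeomorphism $y(t,\cdot)$. So $u(t)$ satisfies (4), with $x_0$ replaced by $y(t,x_0)$ if $x_0$ is finite.

Applying (20) to $u(t)$ gives $u_x\ge-M$ on $[0,T^*)$. By (2), $T^*=\infty$.

### Necessity

Assume $T^*=\infty$.

**Step 0: reduction to Lipschitz data.** For $t_0>0$, the function $u(t_0)$ is Lipschitz by (2) and (3). The solution $u(t_0+\cdot)$ satisfies (LE) and has slope at least $-M$. By (c) and (2), the datum $u(t_0)$ also has $T^*=\infty$.

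Condition (4) is closed under distributional limits, as one sees by extracting a convergent sequence of points $x_0$ in $[-\infty,\infty]$. It therefore suffices to prove (4) for each $u(t_0)$. So we may assume $u_0'\in L^\infty$.

After discarding a null set of labels, we have $\tau=\infty$, and $r$ and $1/r$ are bounded on bounded time intervals.

**Step 1: an identity for $m_0$.** Put $I(t,\xi)=\int_0^tr^{-2}\,dt'$ and $\gamma_T=2/I(T,\cdot)$. We claim that, in distributions,
$$m_0+\partial_\xi\gamma_T=\gamma_T\int_0^TUr^2\Big(1-\frac{I(t)}{I(T)}\Big)dt.\tag{21}$$
For smooth solutions this is [LLY, (2.33)]. The proof below never differentiates $r$ in $\xi$.

Reduction of order gives $\psi=rI$. So $\psi(T,\cdot)$ has a positive lower bound, and $\alpha=\phi(T)/\psi(T)$ belongs to $\mathcal W$. By (6), $\gamma_T=u_0'+2\alpha$.

The function
$$\chi=\phi-\alpha\psi=r\big(1-I/I(T)\big)$$
solves $\ddot\chi=V\chi$, with $\chi(T)=0$ and $\dot\chi(T)=-1/\psi(T)$. The function $f=\phi_\xi-\alpha\psi_\xi$ solves $\ddot f=Vf+V_\xi\chi$ with zero initial data. Integrating $\partial_t(\dot f\chi-f\dot\chi)=V_\xi\chi^2$ gives
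$$\alpha_\xi=\frac{f(T)}{\psi(T)}=\int_0^TV_\xi\chi^2\,dt .$$
By (10) and an integration by parts,
$$2\alpha_\xi=\int_0^T\partial_t(Ur^4)\Big(1-\frac I{I(T)}\Big)^2dt=-u_0+\gamma_T\int_0^TUr^2\Big(1-\frac I{I(T)}\Big)dt .$$
This proves (21).

**Step 2: a criterion for positivity.** Cauchy–Schwarz gives $(\log T)^2\le I(T)\int_1^Tr^2t^{-2}\,dt$. For $a<b$ we also have $\int_a^br^2\,d\xi\le b-a+2Mt$. Hence $\int_a^b\gamma_T\,d\xi\to0$ as $T\to\infty$. Since $\gamma_T$ decreases in $T$, it tends to zero almost everywhere and boundedly.

The right side of (21) is at least $-\gamma_T\Gamma$, where $\Gamma=\int_0^\infty U^-r^2\,dt$. Dominated convergence therefore gives
$$\int_a^\infty\Gamma\,d\xi=\int_0^\infty\!\!\int_{y(t,a)}^\infty u^-\,dx\,dt<\infty\quad\Longrightarrow\quad m_0\ge0\text{ on }(a,\infty).\tag{22}$$

**Step 3: sorting the particles.** Put $A=U+w$ and $B=U-w$. An integration by parts gives
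$$2\mathcal P_\pm-\tfrac12U^2=\tfrac12\int_{\pm(x-y)>0}e^{-|x-y|}(u\pm u_x)^2\,dx\ge0 .$$
By (5), it follows that $\dot A\le\frac12AB$ and $\dot B\ge-\frac12AB$. Consequently,
$$\partial_t(e^{-y}A)\le-\tfrac12e^{-y}A^2,\qquad\partial_t(e^yB)\ge\tfrac12e^yB^2 .$$
So each of the conditions $A<0$ and $B>0$ persists once it holds. They cannot both hold for one label. If they did, $z=\sqrt{-AB}$ would satisfy $\dot z\ge z^2/2$ and blow up in finite time.

Let $\Omega_+$ be the set of labels for which $B>0$ at some time. Let $\Omega_-$ be the set for which $A<0$ at some time. On $\Omega_+$ we have $A\ge0$, so for large $t$
$$\partial_te^y=e^yU\ge\tfrac12e^yB\ge\text{const}>0 .$$
Thus on $\Omega_+$ the velocity $U$ is eventually positive and $y\to+\infty$. Similarly, $y\to-\infty$ on $\Omega_-$. Since $y$ is increasing in $\xi$,
$$\xi_-:=\sup\Omega_-\ \le\ \xi_+:=\inf\Omega_+,$$
with the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

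**Step 4: $m_0\ge0$ on $(\xi_-,\infty)$.** We may assume $\xi_-<\infty$. Let $a\ge\xi_-$ be finite. Almost every label beyond $a$ has $A\ge0$ at all times. So $e^xu(t,x)$ is nondecreasing for $x\ge y(t,a)$, and there
$$u^-(t,x)\le U^-(t,a)\,e^{y(t,a)-x}.$$
By (22), it suffices to find labels $a\ge\xi_-$, tending to $\xi_-$, such that
$$\int_0^\infty U^-(t,a)\,dt<\infty.\tag{23}$$

If $\xi_-=\xi_+$, labels in $\Omega_+$ have this property.

Otherwise let $J=(\xi_-,\xi_+)$. Almost every label in $J$ has $w\ge|U|$ at all times. So $r^2=\exp\int_0^tw$ is nondecreasing in $t$, and
$$r^2\ge\exp\int_0^t|U|\,dt'\ge e^{|y-\xi|}.\tag{24}$$
For $a<b$ in $J$, it follows that
$$\int_{y(t,a)}^{y(t,b)}e^{-|x|}\,dx=\int_a^be^{-|y|}r^2\,d\xi\ge\int_a^be^{-|\xi|}\,d\xi>0 .$$
Hence $y(t,a)$ is bounded above and $y(t,b)$ is bounded below, uniformly in $t$. Each point of $J$ can play either role, so every trajectory starting in $J$ is bounded.

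Therefore $\int_a^br^2\,d\xi=y(t,b)-y(t,a)$ is bounded in $t$. By monotone convergence, $\sup_tr^2<\infty$ almost everywhere in $J$. Now (24) gives (23) for almost every label in $J$. This completes Step 4.

Finally, the symmetry $u(t,x)\mapsto-u(t,-x)$ interchanges $A$ and $-B$. It turns Step 4 into the statement that $m_0\le0$ on $(-\infty,\xi_+)$. Since $\xi_-\le\xi_+$, condition (4) holds with $x_0=\xi_-$. ∎
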